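\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{An elementary proof of Bondarenko's theorem\\ on two-distance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondarenko found $416$ points on the sphere $S^{64}\subset\mathbb{R}^{65}$ that determine only two distances and admit no partition into $83$ parts of smaller diameter. We give a short self-contained proof of his theorem. The vectors are written down explicitly, and a part with six points is impossible because $4$ does not divide $6$. The proof uses linear algebra and the field with $16$ elements. It needs no strongly regular graphs, simple groups or computer calculations.
\end{abstract}

\section{Introduction}

Let $b(n)$ be the least number of parts of smaller diameter that suffices to partition every bounded subset of $\mathbb{R}^n$ of positive diameter. Borsuk~\cite{Bor} asked in 1933 whether $b(n)=n+1$. Kahn and Kalai~\cite{KK} showed that this fails for large $n$, and a series of improvements ending with~\cite{HR} brought the dimension of a counterexample down to $298$. It was then lowered by Bondarenko~\cite{Bon} ($n=65$) and by Jenrich and Brouwer~\cite{JB} ($n=64$). Recent preprints give $n=63$, see~\cite{Gr} and~\cite{Ji}, and, with an infinite set, $n=9$, see~\cite{OAI}.

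Bondarenko's example also settled Larman's question of whether Borsuk's conjecture holds for two-distance sets. Our purpose is to give a simpler proof of this, the main result of~\cite{Bon}.

\begin{theorem}[Bondarenko]
There are unit vectors $x_1,\ldots,x_{416}\in\mathbb{R}^{65}$ with $\langle x_i,x_j\rangle\in\{1/5,-1/15\}$ for $i\ne j$ which form a two-distance set having no partition into $83$ parts of smaller diameter.
\end{theorem}

The proof in~\cite{Bon} is a brief deduction from substantial quoted facts: the strongly regular $G_2(4)$ graph exists, its successive local graphs are the Hall--Janko graph, the $U_3(3)$ graph and the co-Heawood graph, and the last of these has no triangles. The other known route is to build the graph and search its cliques by computer, as in~\cite{Ji}. We need neither, and we never have to prove that a graph is strongly regular, or even regular. The dimension is visible from the construction, the inner products come from a sum of five terms, and the bound on the size of a part comes from one cubic identity. The second example of~\cite{Bon}, in dimension $782$, is not considered here.

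Our vectors are indexed by the orthogonal frames of a Hermitian space over $\F_{16}$. This description of the vertices of the $G_2(4)$ graph is known; see Crnkovi\'c and Mikuli\'c~\cite{CM}, Brouwer, Horiguchi, Kitazume and Nakasora~\cite{BHKN}, and~\cite{Br}. So is the set of $15$ isotropic points attached to a frame. We weight these points by cube roots of unity, and we bound cliques by means of the cubic equation of a frame. The idea of seeking Clifford algebra relations in a clique was suggested by the Suzuki chain of subgroups of Conway's group; see~\cite[Chapter~5]{W}. The quadratic forms $\tr(\gamma z^3)$ which produce these relations are the familiar Gold bent functions; see~\cite{C}. No result from these sources is assumed.

In Section~\ref{sec:1} we construct the vectors and find their inner products. In Section~\ref{sec:2} we prove Theorem~1.

\section{A Euclidean representation of frames}
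\label{sec:1}

Let $\F_4=\{0,1,\omega,\omega^2\}\subset\F_{16}$. For $a\in\F_{16}$ put $\bar a=a^4$ and $N(a)=a\bar a=a^5\in\F_4$. The elements of norm $1$ form a group $U$ of order $5$, and $\F_{16}^*=\F_4^*\times U$. The elements of any given nonzero norm form a coset of $U$. The \emph{type} of a triple of field elements is the unordered triple of their norms.

Equip $V=\F_{16}^3$ with the Hermitian form $h(x,y)=\sum x_i\bar y_i$. Subspaces of dimension one and two are called \emph{points} and \emph{lines}. There are $273$ points, with $17$ on each line. A nonzero vector $x$, and the point it spans, are \emph{isotropic} if $h(x,x)=0$. In any orthonormal basis this means that the coordinates of $x$ have type
\begin{equation}
\label{iso}
(r,r,0)\ \text{ with }r\ne0,\qquad\text{or}\qquad(1,\omega,\omega^2).
\end{equation}
So there are $(9\cdot5^2+6\cdot5^3)/15=65$ isotropic points. Each of the other $208$ points is spanned by a vector $e$ with $h(e,e)=1$, unique up to a factor in $U$.

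A \emph{frame} is a set of three pairwise orthogonal nonisotropic points. We represent it by an orthonormal basis $e_1,e_2,e_3$ and call the lines $e_i^\perp$ its \emph{sides}. The line orthogonal to a nonisotropic point is nondegenerate, so it has an orthonormal basis $e,e'$. It contains $5$ isotropic points, spanned by $e+\zeta e'$ with $\zeta\in U$, and $12$ nonisotropic ones. Two orthogonal nonisotropic points lie in a unique frame. Hence the number of frames is $208\cdot12/6=416$.

Define a multiplicative function $\chi\colon\F_{16}\to\mathbb{C}$ by $\chi(0)=0$ and $\chi(a)=\exp(2\pi\mathrm{i}k/3)$ if $N(a)=\omega^k$. For a frame $B$ with basis $e_1,e_2,e_3$ and an isotropic vector $x=\sum x_ie_i$ put
$$
f_B(x)=\tfrac12\bigl(\chi(x_1)+\chi(x_2)+\chi(x_3)\bigr).
$$
Choosing one spanning vector for each isotropic point, we regard $f_B$ as an element of $\mathbb{C}^{65}$. Since $f_B(ax)=\chi(a)f_B(x)$, the standard Hermitian inner products of these elements do not depend on the choice. By~\eqref{iso}, $f_B$ is supported on the $15$ isotropic points on the sides of $B$. Its values there are cube roots of unity, and
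\begin{equation}
\label{one}
f_B(e_j+\zeta e_k)=1\qquad(j<k,\ \zeta\in U).
\end{equation}
In particular $\langle f_B,f_B\rangle=15$.

If $B'$ is a second frame, with basis $e_1',e_2',e_3'$, let $M$ be the \emph{transition matrix} with entries $m_{ij}=h(e_j,e_i')$. It converts coordinates for $B$ into coordinates for $B'$, and both its rows and its columns are orthonormal.

\begin{lemma}
If $B\ne B'$, then $\langle f_{B'},f_B\rangle$ equals $3$ or $-1$. If it equals $3$, then each row and each column of $M$ has type $(1,r,r)$ for some $r\in\{\omega,\omega^2\}$.
\end{lemma}

\begin{proof}
Put $S(a,b)=\sum_{\zeta\in U}\chi(a+\zeta b)$. Then $S(a,0)=S(0,a)=5\chi(a)$, and we claim that for nonzero $a$ and $b$
$$
S(a,b)=\begin{cases}
-2\chi(a),&\text{if }N(a)=N(b),\\
\chi(a)+\chi(b),&\text{if }N(a)\ne N(b).
\end{cases}
$$
Indeed, let $m=N(a)$ and $n=N(b)$. Multiplying $b$ by an element of $U$, we may assume that $c=\bar ab$ lies in $\F_4$. Then $c^2=mn$ and
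$$
N(a+\zeta b)=m+n+c(\zeta+\zeta^{-1}).
$$
For $\zeta\ne1$ the element $\zeta+\zeta^{-1}$ is a root of $X^2+X+1$, so its five values on $U$ are $0,\omega,\omega,\omega^2,\omega^2$. If $m=n$, then $c=m$ and the five norms are $0,m\omega,m\omega,m\omega^2,m\omega^2$. If $m\ne n$, then $c=m+n$ is the third element of $\F_4^*$ and the five norms are $c,m,m,n,n$. The claim follows.

By~\eqref{one}, $\langle f_{B'},f_B\rangle$ is the sum over the three rows of $M$ of the contributions $\frac12\sum_{j<k}S(m_{ij},m_{ik})$. The norms in a row add up to $1$, which leaves the following possibilities, where $r\in\{\omega,\omega^2\}$:
$$
\begin{array}{c|cccc}
\text{type of the row}&(1,0,0)&(0,\omega,\omega^2)&(1,1,1)&(1,r,r)\\ \hline
\text{contribution}&5&-3&-3&1
\end{array}
$$
Rows of type $(1,0,0)$ correspond to common points of $B$ and $B'$, so there is at most one. If there is one, then the other two rows, being orthogonal to it, contain a zero. The inner product is then $5-3-3=-1$.

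Otherwise the inner product is $3$, $-1$, $-5$ or $-9$. In this case the frames have no common side, so the supports of $f_B$ and $f_{B'}$ share at most $9$ points. A cube root of unity has real part at least $-1/2$. Thus the inner product is at least $-9/2$, and it equals $3$ or $-1$.

The value $3$ arises only as $1+1+1$. This gives the assertion on rows, and exchanging $B$ and $B'$ gives the assertion on columns.
\end{proof}

\section{Proof of the main result}
\label{sec:2}

Call frames $B$ and $B'$ \emph{adjacent} if $\langle f_{B'},f_B\rangle=3$. We shall show that no six frames are pairwise adjacent. Let $I$ denote the identity and $J$ the $3\times3$ matrix of ones.

\begin{lemma}
Adjacent frames have orthonormal bases for which $M$ is a scalar multiple of $J+tI$, where $N(t)=N(t+1)\in\{\omega,\omega^2\}$.
\end{lemma}

\begin{proof}
We are free to permute rows and to multiply rows and columns by elements of $U$. By Lemma~1 we may put the entries of norm $1$ on the diagonal. In the list $m_{12},m_{13},m_{23},m_{21},m_{31},m_{32}$ consecutive entries share a row or a column, so all six have the same norm $r\in\{\omega,\omega^2\}$. Rescaling in turn column~3, row~2, column~1 and row~3, we obtain
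$$
M=m_{12}\begin{pmatrix}d_1&1&1\\1&d_2&1\\1&\varepsilon&d_3\end{pmatrix},\qquad N(d_i)=1/r.
$$
Put $t=d_1+1$. Orthogonality of rows $1,2$, of columns $1,3$, and of rows $1,3$ gives successively $\bar d_2=t$, $\bar d_3=t$ and $\varepsilon=1$. Hence $N(t)=1/r=N(t+1)$. As $N(t+1)=N(t)+t+\bar t+1$, we get $\bar t=t+1$, and so $d_1=d_2=d_3=t+1$.
\end{proof}

Let $\tr a=a+a^2+a^4+a^8\in\F_2$. Then $\tr(a^2)=\tr a$, and $\tr h(x,y)$ is a nondegenerate $\F_2$-bilinear form on $V$. To a frame $B$ we attach the cubic form
$$
C_B(x)=\det(x_1e_1,x_2e_2,x_3e_3),\qquad x=x_1e_1+x_2e_2+x_3e_3\in V.
$$
It depends only on $B$: the vectors $x_ie_i$ are the components of $x$ along the points of $B$, and their order is irrelevant in characteristic $2$.

\begin{lemma}
Let $B$ and $B'$ be adjacent and let $q=\tr(C_B+C_{B'})$. There is an additive map $T\colon V\to V$ such that $T^2=I$, $T(\omega x)=\omega^2T(x)$ and
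\begin{equation}
\label{polar}
q(x+y)+q(x)+q(y)=\tr h(Tx,y)\qquad\text{for all }x,y\in V.
\end{equation}
\end{lemma}

\begin{proof}
Take the bases from Lemma~2 and use the coordinates $x_i$ for $B$. Put $s=x_1+x_2+x_3$ and $\delta=\det(e_1,e_2,e_3)$; orthonormality gives $N(\delta)=1$. Since $\det(J+tI)=t^2(t+1)$, we have
$$
C_B(x)=\delta x_1x_2x_3,\qquad
C_{B'}(x)=\frac{\delta}{\det M}\prod_i(Mx)_i=\frac{\delta}{t^2(t+1)}\prod_i(s+tx_i).
$$
In characteristic $2$ one has $s\sum_{i<j}x_ix_j=s^3+\sum x_i^3+x_1x_2x_3$, and therefore
$$
\prod_i(s+tx_i)=t^2(t+1)x_1x_2x_3+t^2\sum_ix_i^3+(t^2+t+1)s^3.
$$
Thus the terms $\delta x_1x_2x_3$ cancel, and
$$
q(x)=\sum_i\tr(\alpha x_i^3)+\tr(\beta s^3),\qquad\text{where}\quad
\alpha=\frac{\delta}{t+1},\quad\alpha+\beta=\frac{\delta}{t^2}.
$$
By Lemma~2 both $\alpha$ and $\alpha+\beta$ have norm in $\{\omega,\omega^2\}$.

For $\gamma,z\in\F_{16}$ put $\tau_\gamma(z)=\gamma^2z^2+\gamma^4z^8$. This is additive in $\gamma$ and in $z$, and $\tau_\gamma(\omega z)=\omega^2\tau_\gamma(z)$. Since the trace is unchanged by squaring,
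$$
\tr\bigl(\gamma(z+w)^3+\gamma z^3+\gamma w^3\bigr)=\tr(\gamma zw^2+\gamma z^2w)=\tr\bigl(\tau_\gamma(z)\bar w\bigr).
$$
Hence the map given by $(Tx)_i=\tau_\alpha(x_i)+\tau_\beta(s)$ satisfies~\eqref{polar}, and only $T^2=I$ remains to be checked. The space $V$ is the direct sum of the subspaces $\{s=0\}$ and $\{x_1=x_2=x_3\}$. The map $T$ preserves both, acting on each coordinate as $\tau_\alpha$ in the first and as $\tau_{\alpha+\beta}$ in the second. Finally, if $\gamma^5\in\{\omega,\omega^2\}$, then
\[
\tau_\gamma(\tau_\gamma(z))=\gamma^6z^4+\gamma^{10}z+\gamma^5z+\gamma^6z^4=z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 1]
The Gram matrix of the $416$ vectors $f_B/\sqrt{15}$ is positive semidefinite of rank at most $65$. By Lemma~1 it is real, with off-diagonal entries $1/5$ or $-1/15$. It is therefore the Gram matrix of $416$ distinct unit vectors in $\mathbb{R}^{65}$. Both values occur, because $\mathbb{R}^{65}$ contains at most $66$ equidistant points. So a part of smaller diameter corresponds to a set of pairwise adjacent frames. As $83\cdot5<416$, it suffices to rule out six such frames.

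Suppose that $B_1,\ldots,B_6$ are pairwise adjacent, and let $T_{ij}$ be the map given by Lemma~3 for $B_i$ and $B_j$. Since $\tr h$ is nondegenerate, \eqref{polar} shows that $T_{ij}=T_{ji}$ and $T_{ij}+T_{jk}=T_{ik}$ for distinct $i,j,k$. Squaring the last relation gives
\begin{equation}
\label{cliff}
T_{ij}T_{jk}+T_{jk}T_{ij}=I.
\end{equation}
For distinct $i,j,k,l$ we substitute $T_{ij}=T_{ik}+T_{jk}$ and find that $T_{ij}T_{kl}+T_{kl}T_{ij}=I+I=0$. That is, $T_{ij}$ and $T_{kl}$ commute.

Now regard $V$ as a space of dimension $6$ over $\F_4$. The maps $P=T_{12}T_{23}$ and $Q=T_{45}T_{56}$ are $\F_4$-linear and commute, and \eqref{cliff} gives $P^2=P+I$ and $Q^2=Q+I$. Hence $V$ is the direct sum of the four subspaces
$$
V(\lambda,\mu)=\{x:\ Px=\lambda x,\ Qx=\mu x\},\qquad\lambda,\mu\in\{\omega,\omega^2\}.
$$
We have $PT_{12}=T_{12}P^{-1}$ and $QT_{12}=T_{12}Q$, and $T_{12}$ squares scalars from $\F_4$. As $\lambda^{-2}=\lambda$, the involution $T_{12}$ exchanges $V(\lambda,\mu)$ and $V(\lambda,\mu^2)$. In the same way $T_{45}$ exchanges $V(\lambda,\mu)$ and $V(\lambda^2,\mu)$. The four subspaces therefore have equal dimensions. This is impossible, since $4$ does not divide $6$.
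\end{proof}

\end{document}
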